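# The width of homoclinic snaking in reaction-transport systems with nonlocal, algebraically decaying transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a codimension-two Turing bifurcation, localised patterns snake inside an exponentially narrow parameter interval. Villar-Sepúlveda derived its width for $n$-component reaction-diffusion systems by formal optimal truncation. Here a width formula is proved for systems in which transport is an even convolution with only finitely many moments. Such systems need have neither a spatial-dynamics formulation nor an expansion to all orders. The fronts and the snaking families are constructed, and the leading constant is a convergent integral. The constant is shown to be positive for a whole class of nonlocal cubic-quintic equations. In any system, it can be made nonzero by an arbitrarily small nonlocal term that is invisible at every algebraic order.

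## 1 Introduction

A front between a homogeneous state and a periodic pattern is typically pinned over an interval of parameters, and localised patterns snake across that interval [2,3]. Close to the transition between super- and subcritical Turing bifurcations, the interval is exponentially narrow. Its width was computed for Swift–Hohenberg equations by Chapman & Kozyreff [4] and Dean *et al.* [5], and for a Schnakenberg system by de Witt [6]. Villar-Sepúlveda [1] treated general reaction-diffusion systems. That derivation is formal and assumes that the localised states exist, and [1] asks for a rigorous approach.

Snaking has been proved with computer assistance in particular differential equations [7]. Exponentially small splitting has been analysed near the nondegenerate Hamiltonian–Hopf and Hopf-zero bifurcations [8,9]. All of this work concerns finite-dimensional spatial dynamics.

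Snaking is also observed with nonlocal transport [10,11]. For exponentially localised kernels there is a finitely smooth centre manifold [12], which does not resolve exponentially small effects. For algebraic tails that reduction is unavailable, although small spikes can be constructed directly [13]. Optimal truncation then has no series to truncate, because the dispersion relation is only finitely differentiable.

We get around this with mode filters in the style of Schneider [14]. They make the amplitude band-limited, hence entire, even when the symbol is not analytic. Matching at complex singularities follows [4,8,9], and the wavenumber viewpoint is that of Yang & Akylas [15].

### 1.1 Problem description

We study the steady states
$$u=K*g(u;a,b),\qquad u(x)\in\mathbb R^n,\quad x\in\mathbb R. \tag{1}$$
Here $g$ is real analytic and $g(0;a,b)=0$. The real, even, possibly rectangular matrix kernel $K$ is a Dirac mass at $0$ plus a function with $\int\langle x\rangle^{24}|K|<\infty$, where $\langle x\rangle=1+|x|$.

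The system $f(u)+\hat Du''=0$ of [1], with $\hat D$ invertible as in all the examples there, is the case $K=\frac12e^{-|x|}I$, $g=u+\hat D^{-1}f$. Neural fields and nonlocal dispersal are also of the form (1). We scale the critical wavenumber to $1$ and assume:

**(H1)** $T(\xi)=I-\hat K(\xi)g_u(0;0,0)$ is invertible for $\xi\in\mathbb R\cup\{\infty\}$, $\xi\ne\pm1$. At $\xi=1$ its kernel is one-dimensional and $\det T$ has a zero of order exactly two.

Section 2 produces the usual amplitude operator, in the notation of [1] with $\alpha_1=1$:
$$F[A]=A''+i\alpha_2A'+i\alpha_3|A|^2A'+i\alpha_4A^2\bar A'+\alpha_5A+\alpha_6|A|^2A+\alpha_7|A|^4A. \tag{2}$$
The $\alpha_j(a,b)$ are real, and $\alpha_2,\alpha_5$ vanish at the origin. Put
$$\beta_1=-\alpha_5-\tfrac14\alpha_2^2,\quad \beta_3=-\tfrac12\alpha_6-\tfrac14\alpha_2(\alpha_3-\alpha_4),\quad \beta_5=-\tfrac13\alpha_7-\tfrac1{48}(\alpha_3+\alpha_4)(3\alpha_3-5\alpha_4).$$

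**(H2)** At the origin, $\beta_3=0$, $\beta_5>0$, $\beta_b:=\partial_b\beta_1\neq0$ and $\partial(\beta_1,\beta_3)/\partial(a,b)\ne0$.

Orient $a$ so that $\beta_3<0$ for $a>0$ on the Turing curve $\beta_1=0$. Let $m=2$ if $g$ is odd in $u$, and $m=1$ otherwise.

Let $\kappa\pm i\lambda$, $\lambda>0$, be the roots near $1$ of the cubic Taylor polynomial at $\xi=1$ of $\det(I-\hat K(\xi)g_u(0;a,b))$. For a differential equation, $\lambda+i\kappa$ is the spatial eigenvalue up to a negligible error.

A *primary front* is a solution joining $0$ to a periodic pattern whose rescaled amplitude and parameter lie in a fixed neighbourhood of the Maxwell front of (2). Section 3.2 specifies the neighbourhood.

**Theorem 1.** *Assume (H1) and (H2), and let $\Theta$ be the convergent integral (15). For all small $a>0$:*

*(i) Primary fronts exist exactly for $b$ in an interval $[b_-,b_+]$, on which $\beta_1=\beta_3^2/(4\beta_5)+O(a^3)$.*

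*(ii) With $\lambda,\kappa$ evaluated anywhere in this interval, as $a\to0$,*
$$b_+-b_-=\frac{4\sqrt{\beta_5}}{|\beta_b|}\,\frac{|\Theta|+o(1)}{\lambda}\,\exp\Big(-\frac{m\pi\kappa}{2\lambda}\Big). \tag{3}$$

*(iii) There are two connected families of even localised solutions of unbounded length. Along each, the limit points of $b$ as the length tends to infinity form exactly $[b_-,b_+]$.*

If $a=\varepsilon^2$ and $\beta_1\sim\bar\beta_1\varepsilon^4$, then (3) has the form $(C+o(1))\,\varepsilon^{-2}\exp\big(-m\pi/(2\bar\beta_1^{1/2}\varepsilon^2)\big)$. This is the scaling found in [1] when $b$ changes the linear growth rate.

**Theorem 2.** *(i) $\Theta>0$ for*
$$u_t=K*u-u-bu+au^3-u^5 \tag{4}$$
*whenever the even scalar function $K$ has 24 moments, $\hat K<1$ except for $\hat K(\pm1)=1$, and $\hat K''(1)<0$.*

*(ii) For every system in Theorem 1 there is a smooth nonlocal term that vanishes at every order of the multiple-scales expansion, and such that adding $\mu$ times this term changes $\Theta$ into $\Theta+\mu\Theta_1$ with $\Theta_1\neq0$.*

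### 1.2 Outline

Section 2 reduces (1) to an exact scalar equation and builds an approximate front. Sections 3 and 4 solve the averaged equation in a complex strip and near its singularities. Section 5 proves (3), Section 6 proves Theorem 2, and the Appendix proves Theorem 1(iii).

Throughout, $D=-i\partial_x$, $\langle\Psi,f\rangle=\operatorname{Re}\int\bar\Psi f$, and $\delta$ is a quantity of order $a$ fixed in Section 2.3. Constants in $\lesssim$ are independent of $a$. Off the real axis, $\bar A(x)$ means $\overline{A(\bar x)}$.

## 2 Regular asymptotics

### 2.1 An exact amplitude equation

Call a Fourier multiplier *admissible* if its kernel has a finite absolute moment of order 20.

**Lemma 1.** *There are admissible real vectors $\phi,\psi$ supported in $[-c,c]$, $c\le\frac15$, and an admissible real even matrix $S$, such that*
$$T(\xi)^{-1}=\sum_\pm\frac{\phi(\pm\xi-1)\psi(\pm\xi-1)^{\mathsf T}}{(\pm\xi-1)^2}+S(\xi).$$
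*The multipliers $T(1+\zeta)\phi/\zeta^2$ and $e^{\mathsf T}:=\psi^{\mathsf T}T(1+\zeta)/\zeta^2$ are also admissible.*

*Proof.* After constant changes of basis, $T(1+\zeta)$ has an invertible block of size $n-1$ near $\zeta=0$. Its scalar Schur complement is $\zeta^2$ times a nonvanishing $C^{22}$ function. Block inversion gives the formula near $\xi=1$, with all the stated functions in $C^{22}$. Multiply $\phi$ and $\psi$ by a cutoff. Compactly supported $C^{22}$ functions are admissible.

Away from $\pm1$, replace $1/\det T$ by $\det T/((\det T)^2+\chi_1)$, where $\chi_1\geq0$ is a narrow bump at $\pm1$. This is admissible by Wiener's lemma for weighted convolution algebras. ∎

Write (1) as $T(D)u=N[u]$, with $N[u]=K*(g(u;a,b)-g_u(0;0,0)u)$. For bounded $u$ this is equivalent to
$$u=2\operatorname{Re}\big(e^{ix}\phi(D)A\big)+S(D)N[u],\qquad -A''=\psi(D)^{\mathsf T}\big(e^{-ix}N[u]\big). \tag{5}$$
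In one direction, take $A=e(D)^{\mathsf T}(e^{-ix}u)$ and multiply the identity of Lemma 1 by $T$ on the right. In the other, apply $T(D)$ to the first equation.

For small $A$, the first equation determines $u$. To organise the result, introduce an angle $\vartheta$, let each multiplier $M(D)$ act on the $j$th harmonic as $M(j+D)$, and solve
$$U=e^{i\vartheta}\phi(D)A+e^{-i\vartheta}\phi(-D)\bar A+S\,N[U],\qquad N[U]=\sum_je^{ij\vartheta}N_j[A].$$
Then $N_j$ is a sum over $l-l'=j$ of terms
$$\int Q_{ll'}(dy)\prod_{i\le l}A(x-y_i)\prod_{l<i\le l+l'}\bar A(x-y_i),\qquad\int\langle\max|y_i|\rangle^{20}|Q_{ll'}|\le C^{l+l'}. \tag{6}$$
Indeed, this norm is submultiplicative under products and convolutions, and the norms of $S(j+D)$ and $\hat K(j+D)$ do not depend on $j$. So the series is majorised by the solution of a scalar analytic equation. The kernels are analytic in $(a,b)$, and the linear ones are $O(|a|+|b|)$.

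Writing the amplitude in (5) as $e^{i\theta}A$, we have $u(x)=U(x+\theta,x)$, and (1) becomes
$$\mathcal F[A]:=A''+\psi(D)^{\mathsf T}N_1=\mathcal E_\theta[A]:=-\psi(D)^{\mathsf T}\sum_{j\ne0}e^{ij(x+\theta)}N_{j+1}. \tag{7}$$
Only multiples $j$ of $m$ occur. The *averaged operator* $\mathcal F$ commutes with translations, with constant phase rotations, and with the reversal $A(x)\mapsto\overline{A(-x)}$. Bounded solutions of (7), or of $\mathcal F=0$, have spectrum in $[-c,c]$.

### 2.2 Expansion to seventh order

We work where $|a|+|b|\lesssim\delta$ and $|\alpha_5|\lesssim\delta^2$. Give $A$ weight 1 and $\partial_x$ weight 2. Give $\alpha_5$ weight 4, and the other coefficients that vanish at the origin weight 2. Taylor expansion of (6) in $y$ gives
$$\mathcal F=F+\mathcal R_7=F+F_7+\mathcal R_9 .$$
Here $F$ and $F_7$ collect the local terms of weights 5 and 7. This defines the coefficients in (2), which are real by reversal symmetry.

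**Lemma 2.** *On a horizontal line let $\delta\le\omega\ll1$ and $\omega(x+y)\lesssim\langle y\rangle\omega(x)$. Suppose $|\partial^jA|,|\partial^j\bar A|\lesssim\omega^{1/2+j}$ for $j\le2$. Then*
$$\textstyle\sum_j|N_j|\lesssim\omega,\qquad|\mathcal R_7|\lesssim\omega^{7/2},$$
*and $|\mathcal E_\theta|\lesssim\delta^3$ on the real line when $\omega=\delta$. If the hypothesis also holds for $j=3$, then $|\mathcal R_9|\lesssim\omega^{9/2}$.*

*The first two derivatives with respect to $(A,b/\delta^2)$ obey the same bounds at $x$, as does the transposed first derivative of $\mathcal R_7$. Here the directions $V_i$ satisfy $|\partial^jV_i(x+y)|\le\langle y\rangle^{l_i}\omega(x+y)^{1/2+j}$ for the same $j$, with $l_1+l_2\le10$.*

*Proof.* Use Taylor's formula with integral remainder in (6). Keep the weight $\omega$ on as many factors as are needed to reach the stated power, and bound the other factors by their small suprema. The series converge geometrically, and at most $10+\frac92+3<20$ moments are used. A transposed term again has the form (6), with shifts at most twice as large.

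In $\mathcal E_\theta$, the $j$th term is $-e^{ij(x+\theta)}\psi(j+D)^{\mathsf T}D^{-2}(D^2N_{j+1})$. The multipliers $\psi(j+\zeta)/\zeta^2$ are admissible uniformly in $j\neq0$, and $\sum_j|N_j''|\lesssim\delta^3$. ∎

### 2.3 Solving the amplitude equation

Try $A'=(\Gamma+i\nu)A$, where $\Gamma$ and $\nu$ are real functions of $\rho=|A|^2$, and put $\Lambda=\Gamma^2$. Reversal symmetry gives $(F+F_7)[A]=A(P+i\Gamma Q)$, where $P,Q$ are real polynomials in $\rho,\Lambda,\nu$ and their $\rho\partial_\rho$-derivatives:
$$Q=2(1+\rho\partial_\rho)\nu+\alpha_2+(\alpha_3+\alpha_4)\rho+(\text{weight }4),$$
$$P=(1+\rho\partial_\rho)\Lambda-\nu^2-\alpha_2\nu-(\alpha_3-\alpha_4)\rho\nu+\alpha_5+\alpha_6\rho+\alpha_7\rho^2+(\text{weight }6).$$
The operator $1+\rho\partial_\rho$ is invertible on polynomials. We can therefore make $Q$ of weight 6 and $P$ of weight 8 with a quadratic $\nu$ and a cubic $\Lambda$:
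$$\nu=-\tfrac12\alpha_2-\tfrac14(\alpha_3+\alpha_4)\rho+(\text{weight }4),\qquad\Lambda=\beta_1+\beta_3\rho+\beta_5\rho^2+(\text{weight }6).$$
Scale $\rho$ by $|\beta_3|$ and $\beta_1$ by $\beta_3^2$. The implicit function theorem gives a curve $b=b_0(a)$, with $\beta_1=\beta_3^2/(4\beta_5)+O(a^3)$, on which
$$\Lambda=\sigma^2(\rho_*-\rho)^2(1+4\sigma\varsigma\rho),\qquad\sigma=\sqrt{\beta_5}+O(a),\qquad\rho_*\asymp a.$$

Set $\delta=\sigma\rho_*$. Define $A_0=Re^{ip_0}$, $R=\sqrt\rho$, parametrically by
$$\rho=\frac{\rho_*}{1+e^{-2\delta t}},\quad E=\log\frac{1+e^{2\delta t}}{2\delta},\quad x=t-\varsigma E,\quad p_0=\nu_0x+\eta E+\varpi\rho. \tag{8}$$
Then $R'/R=\sigma(\rho_*-\rho)/(1-2\sigma\varsigma\rho)$, whose square is $\Lambda$ up to weight 8. The real constants $\nu_0=O(\delta)$, $\eta$ and $\varpi$ are chosen so that $p_0'=\nu+O(\rho^3)$. All the constants have limits as $a\to0$.

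Fix a large $d$, and put
$$Y=\frac\pi{2\delta}-d,\qquad\omega(x)=\delta+\sum_\pm\Big|x\mp\frac{i\pi}{2\delta}\Big|^{-1}.$$
For $|\operatorname{Im}t|\le\pi/(2\delta)-d/2$ we have $|\operatorname{Im}E|<\pi$ and $|dE/dt|=2\sigma|\rho|\lesssim1/d$. So $t=x+\varsigma E(t)$ is solved by contraction for $|\operatorname{Im}x|\le Y$. The distances of $t$ and of $x$ from $\pm i\pi/(2\delta)$ are comparable, and (8) gives
$$|R(x)|\asymp R(\operatorname{Re}x)(\omega/\delta)^{1/2},\qquad|R'(x)|\asymp R'(\operatorname{Re}x)(\omega/\delta)^{3/2},\qquad|\partial^jA_0|\lesssim\omega^{1/2+j}. \tag{9}$$
By Lemma 2, $\mathcal F[A_0]=O(\omega^{9/2})$ throughout this strip.

Finally, for $b=b_0+O(\delta^4)$,
$$\lambda=\delta+O(\delta^3),\qquad\kappa=1+\nu_0+O(\delta^3). \tag{10}$$
To see this, let $\mathcal F_{\rm lin}(\zeta)$ be the symbol of the linear part of $\mathcal F$, and let $\Phi(\zeta)=\phi(\zeta)+O(a)$ be that of $A\mapsto U_1$. Near $\zeta=0$, Lemma 1 gives
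$$\big(I-\hat K(1+\zeta)g_u(0;a,b)\big)\Phi=-\mathcal F_{\rm lin}\,T\phi/\zeta^2.$$
Evaluate cubic Taylor polynomials at $\zeta=\nu_0-i\delta$. The right side is $O(\delta^4)$, because $P+i\Gamma Q$ is so at $\rho=0$. Hence the Taylor polynomial of the determinant is $O(\delta^4)$ there. It is real and has exactly two small roots, so they lie within $O(\delta^3)$ of $\nu_0\pm i\delta$.

## 3 Outer solution

### 3.1 The linearised operator

Put $\gamma_1=(\alpha_3+\alpha_4)/2$ and $\gamma_2=(\alpha_3-3\alpha_4)/2$. For real $B$, direct computation gives
$$e^{-ip}F[Be^{ip}]=B''-\beta_1B-2\beta_3B^3-3\beta_5B^5-\gamma_2BM-\frac{M^2}{B^3}+i\frac{M'}B, \tag{11}$$
where $M=B^2p'+\frac12\alpha_2B^2+\frac12\gamma_1B^4$. On $A_0$ we have $M/\rho=O(\omega^2)$ and $R'''/R'=\beta_1+6\beta_3\rho+15\beta_5\rho^2+O(\omega^3)$.

Write perturbations as $e^{ip_0}(r+ih)$. Up to terms $O(\omega^3)(r,h)+O(\omega^2)(r',h')$, the operator $DF[A_0]$ is
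$$\mathcal L_0(r,h)=\Big(r''-\frac{R'''}{R'}r-\gamma_2Rk,\ \frac{k'}R\Big),\qquad k=R^2(h/R)'+\gamma_1R^3r.$$
Its transpose is obtained by exchanging $\gamma_1$ and $\gamma_2$, and annihilates
$$\Psi_0=e^{ip_0}\big(R'+\tfrac i2\gamma_2R(\rho_*-\rho)\big).$$
With $W=R'r'-R''r$, the equation $\mathcal L_0(r,h)=(f_1,f_2)$ is triangular:
$$k'=Rf_2,\quad W'=R'(f_1+\gamma_2Rk),\quad(r/R')'=W/R'^2,\quad(h/R)'=k/R^2-\gamma_1Rr. \tag{12}$$

### 3.2 Fronts on the real line

In this subsection and the next we use $X=\delta x$ and $b=b_0+\delta^2\tilde b$. We divide $A$, $\Psi$ and (7) by $\delta^{1/2}$, $\delta^{3/2}$ and $\delta^{5/2}$ respectively, keeping the same letters.

Let $\chi$ be a smooth step, equal to $0$ for $X\le0$ and to $1$ for $X\ge1$. For $v=(r,h,\tilde b)$ with $r(0)=h(0)=0$, put
$$A=Be^{ip},\qquad B=R+r+i(1-\chi)h,\qquad p=p_0+\chi h/R.$$
Let $\mathcal X_s$ consist of such $v$, with $r,h\in W^{2,\infty}_{\rm loc}$ and norm
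$$\|v\|_s=|\tilde b|+\sup_{X\le0}\langle X\rangle^s\sum_{j\le2}|\partial^j(r,h)|+\sup_{X\ge0}\langle X\rangle^s\big(|r'|+|r''|+|h''|\big).$$
Let $\mathcal Y_s$ consist of sums $f=f^0+f^1$, where $f^1$ is real and vanishes for $X\le0$. Its norm is the infimum of $\sup\langle X\rangle^s(|f^0|+|\partial f^1|)$ over such decompositions.

Fix a small $r_0$ independent of $a$. A *primary front* is a translate of a solution of (7), for some $\theta$, with $\|v\|_4\le r_0$. Its amplitude tends to $0$ on the left and to a wave $B_\infty e^{i(qX+\text{const})}$ on the right. Thus $u$ joins $0$ to a periodic solution.

**Lemma 3.** *Let $(\mathcal G,\epsilon)$ be $(\mathcal R_7,\delta)$ or $(\mathcal E_\theta,\delta^{1/2})$. On $\|v\|_4\le r_0$, the map $v\mapsto e^{-ip}\mathcal G[A]$ is $O(\epsilon)$ in $\mathcal Y_4$. Its derivative is $O(\epsilon)$ from $\mathcal X_s$ to $\mathcal Y_s$ for $s=0,-4$, and for $\mathcal R_7$ also for $s=4$. Moreover, $e^{-ip_0}\mathcal F[A_0]=O(\delta^2)$ in $\mathcal Y_4$.*

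*Proof.* A dot denotes the variation along a unit vector of $\mathcal X_s$. The estimates in the offset $y$ below also hold for two $y$-derivatives.

For $X\le2$, we have $A(X+y)=O(\langle X\rangle^{-4}\langle y\rangle^4)$ and $\dot A(X+y)=O(\langle X\rangle^{-s}\langle y\rangle^7)$. Since $\mathcal G[0]=0$, Lemma 2 gives the claims there.

For $X\ge2$, compare $a_X(y)=e^{-ip(X)}A(X+y)$ with the wave $w_X(y)=B(X)e^{ip'(X)y}$. On the whole line $B',B'',p''$ are $O(\langle X\rangle^{-4})$, and their variations are $O(\langle X\rangle^{-s})$. Taylor's formula gives
$$a_X-w_X=O(\langle X\rangle^{-4}\langle y\rangle^6),\quad\dot a_X-\dot w_X=O(\langle X\rangle^{-s}\langle y\rangle^7),\quad\dot w_X=O(\langle X\rangle^{\max(0,1-s)}\langle y\rangle).$$

On a wave, $\mathcal E_\theta$ vanishes, since the frequencies $j+(j+1)\delta p'$ lie outside $[-c,c]$. By symmetry, $e^{-ip}\mathcal R_7$ takes a real value $G(B,p',\tilde b)$ on a wave, with $\|G\|_{C^2}\lesssim\epsilon$. This term and its variation have $X$-derivatives of the required sizes, so after a cutoff they form $f^1$.

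The difference between the values on $a_X$ and on $w_X$ is $O(\epsilon\langle X\rangle^{-4})$ by Lemma 2. Its variation is
$$D\mathcal G[a_X](\dot a_X-\dot w_X)+(D\mathcal G[a_X]-D\mathcal G[w_X])\dot w_X=O(\epsilon\langle X\rangle^{-s}),$$
and the variation of $\tilde b$ is treated like the second term. This is $f^0$.

Unlike $\mathcal R_7$, the term $\mathcal E_\theta$ also depends on $p(X)$ itself. This adds $O(\epsilon\,|\dot p(X)|\langle X\rangle^{-4})$. For $s\le0$ that is acceptable, because $\dot p=O(\langle X\rangle^{2-s})$.

The same comparison, with three derivatives, applies to $\mathcal R_9[A_0]$. The remaining part of $e^{-ip_0}\mathcal F[A_0]$ is $R(P+i\Gamma Q)$, where $P,Q$ are smooth $O(\delta^2)$ functions of $\rho$ and $\Gamma$ decays exponentially on the right. ∎

**Lemma 4.** *The operator $\mathcal Lv=\mathcal L_0(r,h)-(\beta_b\tilde bR,0)$ is an isomorphism $\mathcal X_s\to\mathcal Y_s$ for $s=4,0,-4$, uniformly in $\delta$. The last component of $\mathcal L^{-1}f$ is $-2\langle\Psi_0,e^{ip_0}f\rangle/(\beta_b\rho_*)$.*

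*Proof.* Use (12) with $f_1$ replaced by $f_1+\beta_b\tilde bR$. Polynomial growth forces $k$ and $W$ to vanish at $-\infty$, and $W$ to vanish at $+\infty$. After an integration by parts, the last condition is the formula for $\tilde b$. The other two equations are integrated from $X=0$.

The exponential behaviour of $R$ and $R'$ gives the bounds on the left, and polynomial bounds on the right. On the right, $r''-V_\infty r=G^0+G^1$, where $V_\infty=\lim R'''/R'\approx4$ and $G^0,\partial G^1=O(\langle X\rangle^{-s})$. Convolution with the exponential Green function gives $r',r''=O(\langle X\rangle^{-s})$. The bound on $h''$ follows from those on $k'$ and $r'$. ∎

Let $H(v)=e^{-ip}\mathcal F[A]$. For $X\ge1$, (11) equals $B''$, plus a real function of $(B,p')$, plus $i\big(Bp''+B'(2p'+\alpha_2+2\gamma_1B^2)\big)$. Together with Lemma 3, this gives
$$\|DH(v)-\mathcal L\|_{\mathcal X_s\to\mathcal Y_s}\lesssim\delta+\|v\|_4,\qquad s=4,0,-4.$$
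So $v\mapsto v-\mathcal L^{-1}H(v)$ is a contraction of the ball. Its fixed point $v_*$ gives the *averaged front* $(A_*,b_*)$, with $\|v_*\|_4\lesssim\delta^2$.

The map $v\mapsto v-\mathcal L^{-1}(H(v)-e^{-ip}\mathcal E_\theta)$ also preserves the ball. It is a contraction in the norm of $\mathcal X_0$, for which the ball is complete. Hence for each $\theta$ there is exactly one primary front $(A_\theta,b_\theta)$. It depends continuously and periodically on $\theta$, and
$$\|v_\theta-v_*\|_0\lesssim\sup|\mathcal E_\theta[A_*]|. \tag{13}$$
The range of $b_\theta$ is a compact interval $[b_-,b_+]$. Section 5 shows that it is exponentially close to $b_*=b_0+O(\delta^4)$, which gives Theorem 1(i).

### 3.3 The adjoint solution

**Lemma 5.** *There is a function $\Psi$ with spectrum in $[-c,c]$ such that $\langle\Psi,\partial_{\tilde b}\mathcal F\rangle=-\beta_b\rho_*/2$, and $\langle\Psi,D\mathcal F[A_*]V\rangle=0$ for every $V\in C^2$ with $V,V',V''=O(\langle X\rangle^2)$. Moreover, $|\partial^j(\Psi-\Psi_0)|\lesssim\delta\langle X\rangle^{-4}$ for $j\le2$.*

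*Proof.* On $\mathcal X_{-4}$ we have $DH(v_*)=\mathcal L+O(\delta)$. Restrict the last component of its inverse to continuous $f=o(\langle X\rangle^4)$. By the Riesz representation theorem it equals $-2\langle\Psi,e^{ip_*}f\rangle/(\beta_b\rho_*)$ for a measure $\Psi$. Lemma 4 gives $\int\langle X\rangle^4|\Psi-\Psi_0|\lesssim\delta$.

Subtracting multiples of the null vectors $A_*'$ and $iA_*$ makes $V(0)=0$. Then $V$ is a variation within $\mathcal X_{-4}$, and both identities follow. In particular $D\mathcal F[A_*]^{\mathsf T}\Psi=0$. This expresses $\Psi''$ as an output of $\phi(D)$, so $\Psi$ is band-limited.

Hence $Z=\Psi-\Psi_0$ has finite norm $\|Z\|=\sup\langle X\rangle^4\sum_{j\le2}|\partial^jZ|$. The equation and Lemma 2 give
$$|Z''|\lesssim|Z|+|Z'|+\delta(1+\|Z\|)\langle X\rangle^{-4}.$$
On each unit interval, $|Z|+|Z'|\le C_\epsilon\int|Z|+\epsilon\sup|Z''|$. Taking $\epsilon$ small yields $\|Z\|\lesssim\delta$. ∎

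### 3.4 Continuation towards the singularities

Return to unscaled variables. Since $h_*''$ decays like $\langle X\rangle^{-4}$, changing $\nu_0$ by $O(\delta^3)$ makes $p_0$ match the asymptotic wavenumber of $A_*$. This change affects neither (10) nor the estimates on $A_0$.

Write $f=O_2(\omega^s)$ if $\partial^jf=O(\omega^{s+j})$ for $j\le2$. On the real line we now have $A_*-A_0=O_2(\delta^{5/2})$.

**Lemma 6.** *If $d$ is large, then for $|\operatorname{Im}x|\le Y$,*
$$A_*=A_0+O_2(\omega^{5/2}),\qquad\Psi=\Psi_0+\langle\delta\operatorname{Re}x\rangle^{-4}O_2(\omega^{5/2}).$$

*Proof.* Let $|||\cdot|||_y$ be the $O_2(\omega^{5/2})$ norm on $|\operatorname{Im}x|\le y$. Integrate (12) vertically from the real axis. Use (9) and the bound $\int\omega^s|dx|\lesssim\omega^{s-1}$, valid on such segments for $s>1$. For unit data and $|f|\le\omega^{9/2}$ we find successively
$$|k/R|\lesssim\omega^{7/2},\qquad|W/R'|\lesssim\omega^{7/2},\qquad|r|\lesssim\omega^{5/2},\qquad|h|\lesssim\omega^{5/2}.$$
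The derivatives follow from the equations. Thus, with a constant independent of $d$,
$$|||(r,h)|||_y\lesssim|||(r,h)|||_0+\sup\omega^{-9/2}|\mathcal L_0(r,h)|. \tag{14}$$
The same holds for $\mathcal L_0^{\mathsf T}$, and with any weight depending only on $\operatorname{Re}x$.

Being bounded and band-limited, $A_*$ is entire and bounded on strips. Write $A_*-A_0=e^{ip_0}(r+ih)$. Then $n(y)=|||(r,h)|||_y$ is finite and continuous, and $n(0)\lesssim1$.

While $n(y)\le d$, the equation $\mathcal F=0$ continues analytically to the strip. Lemma 2 and Section 3.1 then give $|\mathcal L_0(r,h)|\lesssim\omega^{9/2}(1+\omega n+\omega^2n^2)$. Since $\omega\lesssim1/d$, (14) yields
$$n\le C(1+n/d+n^2/d^2).$$
By continuity, $n$ stays bounded up to $y=Y$ when $d$ is large.

For $\Psi-\Psi_0$, the weighted norm is finite by band-limitation and is $O(1)$ at $y=0$ by Lemma 5. The transposed equation gives $n\le C(1+n/d)$. ∎

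## 4 Inner solution

Put $x=i\pi/(2\delta)+z$ and let $\delta\to0$. Apart from the term $\nu_0x$, formula (8) tends to
$$\tau=z+\varsigma\log(-\tau),\qquad R=(2\sigma\tau)^{-1/2},\qquad p=\eta\log(-\tau)+\varpi R^2,$$
with principal branches and the limiting constants.

The *inner problem* is posed at $a=b=0$ in a lower half-plane, with $A$ and $\bar A$ regarded as independent holomorphic functions. It consists of $\mathcal F[A]=0$, $D\mathcal F[A]^{\mathsf T}\Psi=0$ and their formal conjugates, with
$$(A,\bar A)=e^{\pm ip}R+O_2(|z|^{-5/2}),\qquad(\Psi,\bar\Psi)=e^{\pm ip}\big(R'\mp\tfrac i2\gamma_2R^3\big)+O_2(|z|^{-5/2}).$$

**Lemma 7.** *The inner problem has a unique solution. Multiply $A_*,\Psi$ by $e^{\pi\nu_0/2\delta}$, and their conjugates by $e^{-\pi\nu_0/2\delta}$. The results converge to this solution locally uniformly in $\operatorname{Im}z<-d$.*

*Proof.* By Lemma 6 and Montel's theorem, subsequences converge. Dominated convergence in (6) shows that the limits solve the inner problem.

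For uniqueness, apply the proof of (14), with $\omega=1/|z|$, to the difference of two solutions, starting from depth $y$. The initial data contribute $O(|z|^{-3/2}/y)$, which disappears as $y\to\infty$. On $\operatorname{Im}z\le-d'$, the norm of the difference is then at most $C/d'$ times itself. So it vanishes for large $d'$. ∎

The same estimate shows that Picard iteration of (12) from $-i\infty$ converges to the inner solution.

Let $U$ be built from it as in Section 2.1, and let $\Pi=e^{i\vartheta}\psi(D)\Psi+e^{-i\vartheta}\psi(-D)\bar\Psi$. With $[\,\cdot\,]_m$ denoting the $m$th harmonic in $\vartheta$, define
$$\Theta=\int_{\operatorname{Im}z=-d-1}e^{imz}\,\big[\Pi^{\mathsf T}N[U]\big]_m\,dz. \tag{15}$$
The integrand is holomorphic and $O(|z|^{-5/2})$ on horizontal lines. So the integral converges absolutely and does not depend on $d$.

## 5 Estimation of the residual and width of the snaking

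The kernels of $\phi(D)$ and $\psi(D)$ are entire. On $\operatorname{Im}x=\pm Y$ their weighted norms are $O(\delta^{-C}e^{cY})$, as one sees by differentiating $\phi(\zeta)e^{\mp\zeta Y}$ and $\psi(\zeta)e^{\mp\zeta Y}$.

In the $j$th term of $\mathcal E_\theta[A_*]$, move the convolution integral to $\operatorname{Im}x=Y\operatorname{sgn}j$, which Lemma 6 permits. This gives
$$|\mathcal E_\theta[A_*]|+|\partial_b\mathcal E_\theta[A_*]|\lesssim\delta^{-C}e^{-(m-c)Y}.$$
By (13), $b_\theta-b_*$ obeys the same bound. So do $V=A_\theta-A_*$ and its first two derivatives, up to a factor $\langle\delta x\rangle^2$.

The operator $D\mathcal E_\theta[A_*]$ sees $V$ only through $\phi(D)V$ and its conjugate. The same contour shift therefore applies, at the cost of one more factor $\delta^{-C}e^{cY}$:
$$|D\mathcal E_\theta[A_*]V|\lesssim\delta^{-C}e^{-(2m-3c)Y}\langle\delta x\rangle^2.$$

Now expand (7) about $(A_*,b_*)$. By Lemma 2 the quadratic remainder is $O(\delta^{-C}e^{-2(m-c)Y}\langle\delta x\rangle^4)$. Pair with $\Psi$, which is integrable against $\langle\delta x\rangle^4$, and use Lemma 5:
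$$-\tfrac12\beta_b\rho_*(b_\theta-b_*)=\langle\Psi,\mathcal E_\theta[A_*]\rangle+O\big(\delta^{-C}e^{-(2m-3c)Y}\big).$$
Since $2m-3c\ge m+\frac25$, the error is negligible.

Form $\Pi$ and $U$ from the outer functions $\Psi$ and $A_*$. Moving $\psi(D)$ onto $\Psi$ gives
$$\langle\Psi,\mathcal E_\theta[A_*]\rangle=-\operatorname{Re}\sum_{j\ge1}e^{ij\theta}J_j,\qquad J_j=\int e^{ijx}\big[\Pi^{\mathsf T}N[U]\big]_j\,dx.$$
Shift the contour to $\operatorname{Im}x=Y-1$. The terms with $j>m$ sum to $O(e^{-(m+1)Y})$.

For $j=m$, the bracket is $O(|z|^{-5/2}+\delta^{5/2}\langle\delta z\rangle^{-4})$, and the second term has integral $O(\delta^{3/2})$. Under the rescaling of Lemma 7, the $m$th harmonic is multiplied by $e^{m\pi\nu_0/2\delta}$. Dominated convergence therefore gives
$$J_m=e^{-m\pi(1+\nu_0)/2\delta}\,(\Theta+o(1)).$$
Using $\rho_*=\delta/\sigma$ and (10), we conclude that, uniformly in $\theta$,
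$$b_\theta-b_*=\frac{2\sqrt{\beta_5}}{\beta_b\lambda}\,e^{-m\pi\kappa/2\lambda}\Big(\operatorname{Re}(e^{im\theta}\Theta)+o(1)\Big).$$
Taking the maximum and minimum over $\theta$ proves (3). ∎

## 6 Examples

The inner functions have Laplace representations $\int_0^\infty e^{-i\ell z}f(\ell)\,d\ell$, and we call $f$ the *density*. Products become convolutions over $[0,\ell]$. A multiplier acts on the $j$th harmonic by its value at $j-\ell$. The constant $\Theta$ is $2\pi$ times the density of $[\Pi^{\mathsf T}N]_m$ at $\ell=m$.

The power $(iz)^{-s}$ has density $\ell^{s-1}/\Gamma(s)$. A remainder $O(|z|^{-s}\log|z|)$ with $s>1$ has a continuous density that is $O(\ell^{s-1}|\log\ell|)$ near $0$. To see this, invert the transform on $\operatorname{Im}z=-1/\ell$.

### 6.1 Nonlocal cubic-quintic equations

We prove Theorem 2(i) by positivity, an idea used for the Hénon map in [16].

For (4), $T=1-\hat K$, $N=-bu+au^3-u^5$ and $m=2$. Take
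$$\phi=\psi=\chi_0(\zeta)|\zeta|/\sqrt{T(1+\zeta)},$$
where the cutoff $0\le\chi_0\le1$ equals $1$ near $0$ and is positive exactly on $(-\frac15,\frac15)$. Then $S\ge0$, and $S>0$ at distance at least $\frac15$ from $\pm1$.

To leading order, $\beta_1=\phi(0)^2b$, $\beta_3=-\frac32\phi(0)^4a$ and $\beta_5=\frac{10}3\phi(0)^6$, so (H2) holds. At the origin there are no cubic or septic terms, so $\gamma_1=\gamma_2=\eta=\varsigma=0$.

Write the densities of $A$, $\bar A$ and $U_j$ as $e^{i\pi/4}$ times $f_+$, $f_-$ and $V_j$. Since $-e^{5i\pi/4}=e^{i\pi/4}$, the inner equations become
$$\ell^2f_\pm=\phi(\mp\ell)(V^{*5})_{\pm1},\qquad V_j=\sum_\pm\mathbf 1_{j=\pm1}\,\phi(\mp\ell)f_\pm+S(j-\ell)(V^{*5})_j.$$
These equations and the prescribed asymptotics are real, so $f_\pm$ are real by uniqueness. They are continuous for $\ell>0$, and $f_\pm\sim(2\pi\sigma\ell)^{-1/2}$ as $\ell\to0$.

The $V_j$ are convolution series in $f_\pm$ with nonnegative coefficients. At a first zero of $f_+$ or $f_-$ in $(0,\frac15)$, the right side of the first equation would be positive. So $f_\pm>0$ on $(0,\frac15)$, and they vanish beyond it. It follows in turn that $(V^{*5})_{\pm1}>0$ on $(0,1)$, that $V_{\pm1}>0$ on $(0,1)$, and that $(V^{*5})_{\pm1}>0$ on $(0,5)$.

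As $\phi=\psi$, the operator $D\mathcal F$ is symmetric. Hence $\Psi=A'$ by Lemma 7, and
$$\Theta=2\pi\sum_\pm\int_0^{1/5}\ell\,\phi(\mp\ell)f_\pm(\ell)\,(V^{*5})_{2\mp1}(2-\ell)\,d\ell>0.\qquad∎$$

### 6.2 A perturbation invisible at all orders

We prove Theorem 2(ii). The harmonics $\pm1$ of $\phi(0)^{\mathsf T}U$ have continuous densities asymptotic to nonzero multiples of $\ell^{-1/2\mp i\eta}$ as $\ell\to0$.

Let $\Pi^\sharp=(I-S^{\mathsf T}DN[U]^{\mathsf T})^{-1}\Pi$. Its harmonics $\pm1$ are $\psi(0)\Psi$ and $\psi(0)\bar\Psi$, up to $O(|z|^{-5/2})$. So those of $\psi(0)^{\mathsf T}\Pi^\sharp$ have continuous densities asymptotic to nonzero multiples of $\ell^{1/2\mp i\eta}$.

Choose $q\ge9$ with $q+1\equiv m\pmod2$, so large that these four densities are nonzero at $\ell_0=m/(q+1)$. Choose signs $\epsilon_0,\dots,\epsilon_q$ with sum $m$. Let $\hat K_i\ge0$ be smooth even bumps of small half-width $\gamma$, centred at $\pm(\epsilon_i-\ell_0)$. Add to the right side of (1) the term
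$$\mu\,\psi(0)\,K_0*\prod_{i=1}^q\big(K_i*\phi(0)^{\mathsf T}u\big).$$
It is odd when $m=2$. It preserves the bounds (6) and the symmetries, so the proof of Theorem 1 applies unchanged. Each $\hat K_i$ vanishes near every integer, so the term is absent from the multiple-scales expansion at all orders.

Each filtered factor has density supported in $\ell\ge\ell_0-\gamma$. Every new term in $N_{\pm1}$, or in the transposed equation, contains $q$ such factors. It is therefore supported in $\ell>m/2>c$, where $\phi$ and $\psi$ remove it. By uniqueness, the inner $A$ and $\Psi$ do not change.

Terms of order $\mu^2$ or higher are supported in $\ell>m$. Thus (15) is exactly affine in $\mu$, with slope
$$\Theta_1=\int e^{imz}\Big[(K_0*\psi(0)^{\mathsf T}\Pi^\sharp)\prod_{i=1}^q(K_i*\phi(0)^{\mathsf T}U)\Big]_m\,dz.$$

The $i$th filter passes either the harmonic $\epsilon_i$ with $|\ell-\ell_0|<\gamma$, or values $\ell\ge1-\ell_0-\gamma$. The second alternative would make the total exceed $m$. So $\Theta_1/2\pi$ is the convolution, at $m=(q+1)\ell_0$, of $q+1$ positive bumps centred at $\ell_0$, each multiplied by a continuous density that is nonzero there. For small $\gamma$, it is not zero. ∎

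## 7 Discussion

The exponent in (3) is fixed by the linear dispersion relation at the Maxwell point. It needs analytic kinetics, but only finite smoothness of the transport symbol. The constant, by contrast, depends on the symbol at non-integer wavenumbers. Theorem 2(ii) shows that in nonlocal systems the late terms of the expansion need not determine it, even when all of them exist.

If $\Theta=0$, then (3) is only an upper bound. We have not evaluated $\Theta$ for the particular reaction-diffusion models of [1]. The number 24 is not optimised, and fractional diffusion is not covered. Temporal stability and the nondegeneracy of individual folds are not addressed.

## References

1. E. Villar-Sepúlveda, Beyond-all-order asymptotics for homoclinic snaking of localised patterns in reaction-transport systems, arXiv:2501.02698.
2. P. D. Woods, A. R. Champneys, *Physica D* 129 (1999) 147–170.
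3. M. Beck, J. Knobloch, D. J. B. Lloyd, B. Sandstede, T. Wagenknecht, *SIAM J. Math. Anal.* 41 (2009) 936–972.
4. S. J. Chapman, G. Kozyreff, *Physica D* 238 (2009) 319–354.
5. A. Dean, P. C. Matthews, S. M. Cox, J. R. King, *Nonlinearity* 24 (2011) 3323.
6. H. de Witt, *Nonlinearity* 32 (2019) 2667.
7. J. B. van den Berg, G. W. Duchesne, J.-P. Lessard, arXiv:2507.16798.
8. J. P. Gaivão, V. Gelfreich, arXiv:1004.2054.
9. I. Baldomá, O. Castejón, T. M. Seara, *J. Dynam. Differential Equations* 25 (2013) 335–392.
10. D. Morgan, J. H. P. Dawes, The Swift–Hohenberg equation with a nonlocal nonlinearity, arXiv:1312.6697.
11. J. Rankin, D. Avitabile, J. Baladron, G. Faye, D. J. B. Lloyd, arXiv:1304.7206.
12. G. Faye, A. Scheel, Center manifolds without a phase space, arXiv:1611.07487.
13. A. Scheel, T. Tao, Bifurcation to coherent structures in nonlocally coupled systems, arXiv:1705.00088.
14. G. Schneider, *Z. Angew. Math. Phys.* 45 (1994) 433–457.
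15. T.-S. Yang, T. R. Akylas, *J. Fluid Mech.* 330 (1997) 215–232.
16. V. Gelfreich, D. Sauzin, *Ann. Inst. Fourier* 51 (2001) 513–567.

## Appendix. Joining fronts

We prove Theorem 1(iii) by reflection, as in [3], using the scaled variables of Section 3.2. For large $L$, take $v$ on $(-\infty,L]$ with $B'(L)=0$, and extend it by
$$B(L+y)=\overline{B(L-y)},\qquad p(L+y)=2p(L)-p(L-y).$$
The proof of Lemma 3 is unchanged for $X\le L$. This is because the reflection of a point beyond $L$ is no farther from $X$ than the point itself.

Lemma 4 also holds, for $s=0,4$ and uniformly in $L$, with $r'(L)$ prescribed. Extend $f^0$ by zero and $f^1$ by a constant, and solve on the whole line. The result has $r'(L)=O(L^{-s})$. Correct it with a multiple of the solution of (12) that has $f=0$, $\tilde b=1$ and $k=W=0$ at $-\infty$. That solution grows exponentially on the right, so when normalised by $r'(L)=1$ it has norm $O(L^s)$.

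The prescribed value $r'(L)=-R'(L)$ is exponentially small. The contraction argument of Section 3.2 therefore gives a unique $v_{\theta,L}$ in the ball that solves (7) for $X\le L$. By the Arzelà–Ascoli theorem and uniqueness, it depends continuously on $(\theta,L)$. For the same reason it tends to $v_\theta$ locally as $L\to\infty$, and $b_{\theta,L}\to b_\theta$ uniformly in $\theta$.

Put
$$\Omega(\theta,L)=\theta+L/\delta+p_{\theta,L}(L).$$
If $\Omega\in\pi\mathbb Z$, then (7) is invariant under the reflection, so it holds on the whole line. The corresponding $u$ is even about $X=L$ and tends to $0$ at both ends.

The function $\Omega$ is continuous, and $\Omega=\theta+L(\delta^{-1}+O(1))$ uniformly in $\theta$. For each $L$ it runs from $-\infty$ to $+\infty$ as $\theta$ does. By the Leray–Schauder continuation principle, each of the sets $\Omega=0$ and $\Omega=\pi$ contains a connected subset on which $L$ is unbounded.

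On these subsets $\theta\to-\infty$ as $L\to\infty$. So $\theta$ takes every value modulo $2\pi$ at arbitrarily large $L$. The limit points of $b$ are therefore exactly $\{b_\theta\}=[b_-,b_+]$. ∎
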